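# A sharp Itô formula for the last zero process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $g_t$ be the last time before $t$ at which a process $X$ is at or below zero. Baurdoux and Pedraza proved an Itô formula for $F(g_t,t,X_t)$ when $X$ is a spectrally negative Lévy process and $F$ is smooth up to $x=0$ and satisfies pasting conditions there. We prove a formula for every real semimartingale, without these pasting conditions. For quasi-left-continuous $X$ we also remove the smoothness at $x=0$, and give a necessary and sufficient condition for $F(g_t,t,X_t)$ to be a semimartingale, together with its decomposition. For Lévy processes with jumps of both signs, we identify the boundary term and the exact boundary conditions of the generator.

## 1. Previous results and what is new

The best previous Itô formula for $(g_t,t,X_t)$ that I know is that of Baurdoux and Pedraza [1, Theorem 3.3]. It has three hypotheses.

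* **(H1)** $X$ is a spectrally negative Lévy process.
* **(H2)** $F$ is continuous, and its derivatives in $(t,x)$ are jointly continuous up to $x=0$ from each side.
* **(H3)** If the Gaussian coefficient $\sigma$ is positive, then $F(\gamma,t,0+)=F(t,t,0)$ and $\partial_xF(t,t,0+)=\partial_xF(t,t,0-)$.

The case where (H3) fails is left open in [1, Remark 3.4]. Hypothesis (H2) is also restrictive. The resolvent formulas of [1] are built from scale functions, and these have infinite slope at $0$ when $X$ has infinite variation and $\sigma=0$.

The closest general results are the following.

* The local time formulas of Peskir [2] and Wilson [3] can take $g$ as a finite variation coordinate. They require differentiability in $\gamma$ and finite one-sided $x$-derivatives at the interface.
* The formula of Eisenbaum and Walsh [4] concerns $F(t,X_t)$ with locally bounded first derivatives.
* Tanaka formulas for Lévy processes [5, 6, 7] allow singular functions, but concern potential-type functions of $X$ alone.
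* Semimartingale functions of Markov processes are characterised abstractly, through excessive functions, in [8]. An explicit criterion for one-dimensional diffusions is given in [9].

This paper removes (H1), (H2) and (H3).

1. **Theorem 1** gives the formula for all semimartingales, without (H3), and with only Borel dependence on $\gamma$.
2. **Theorem 2**, the main result, also removes (H2), for all quasi-left-continuous semimartingales. Its condition is necessary and sufficient.
3. **Theorem 3 and Corollary 4** compute the boundary term and the boundary conditions of the generator for Lévy processes with two-sided jumps.
4. **Theorem 7** extends the resolvent formula and the optimal stopping theorem of [1] beyond the spectrally negative case, for positive discount rates.

I use three existing ideas. The first is the Azéma–Yor balayage argument [10, VI.4]. The second is to study a process away from its zeros through its positive and negative parts, as in the work on semimartingales in random open sets and on relative martingales [11, 12, 13]. The third is Lévy's crossing approximation of local time, which is also used in [1].

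## 2. Statements

We work under the usual conditions. Let $X$ be a real semimartingale, fix an initial age $u\ge0$, and put
$$g_t=\sup\{s\in[0,t]:X_s\le0\},\quad \sup\emptyset=-u,\qquad U_t=t-g_t,\qquad Z_t=(g_t,t,X_t).$$
The convention of [1] is $u=0$.

The process $g$ is adapted, nondecreasing and càdlàg. We have $g_t=t$ if $X_t\le0$, and $g_t=g_{t-}$ if $X_t>0$. Also,
$$X_{s-}>0\ \Rightarrow\ g_{s-}<s\ \Rightarrow\ X_{s-}\ge0,\qquad\text{and }\{s:g_{s-}<s,\ X_{s-}=0\}\text{ is countable},\tag{1}$$
because the last set consists of jump times of $g$ or of $X$. The set of *creeping times* is
$$\mathcal C=\{s>0:\ g_{s-}<s,\ X_{s-}=X_s=0\}.$$

A *test function* consists of two branches: $F^+(\gamma,t,x)$, defined for $t\ge0$, $-u\le\gamma\le t$, $x\ge0$, and $F^-(t,x)$, defined for $t\ge0$, $x\le0$. They are required to agree at the corner points:
$$F^+(t,t,0)=F^-(t,0)=:\varphi(t).$$
We write $F$ for $F^+$ when $x>0$ and for $F^-$ when $x\le0$, and likewise for derivatives. Set
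$$Y_t=F(Z_t),\qquad a(\gamma,t)=F^+(\gamma,t,0)-\varphi(t).$$

Let $i=2$. If $X$ has finite variation one may take $i=1$ and omit all second derivatives. We use two classes of test functions.

* **Class $\mathcal B$** (smooth up to the boundary). The functions $F^-$ and $F^+(\gamma,\cdot,\cdot)$ are $C^{1,i}$ on their closed domains. The function $F^+$ and these derivatives are Borel and locally bounded in $(\gamma,t,x)$.
* **Class $\mathcal I$** (smooth in the interior only). Both branches are continuous, $\varphi\in C^1$, and $\chi(x)F\in\mathcal B$ for every smooth $\chi$ vanishing near $0$.

Functions satisfying (H2) lie in $\mathcal B\cap\mathcal I$. In both classes $F$ is continuous at the corner points. Considering separately $g_{s-}<s$ and $g_{s-}=s$, one sees that $Y$ is càdlàg and
$$Y_s=F(g_{s-},s,X_s),\qquad Y_{s-}=F(Z_{s-})+a(g_{s-},s)1_{\{X_{s-}=0\}}.\tag{2}$$
Inside integrals and sums, derivatives of $F$ are evaluated at $Z_{s-}$.

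**Theorem 1.** *Let $X$ be any semimartingale, $L$ its semimartingale local time at $0$, and $F\in\mathcal B$. Put $\kappa(s)=\partial_xF^+(s,s,0)-\partial_xF^-(s,0)$. Then*
$$\begin{aligned}Y_t=Y_0&+\int_0^t\partial_tF\,ds+\int_0^t\partial_xF\,dX+\frac12\int_0^t\partial_x^2F\,d[X]^c+\sum_{s\le t,\ \Delta X_s\ne0}(\Delta Y_s-\partial_xF\,\Delta X_s)\\&+\frac12\int_0^t\kappa(s)\,dL_s-\sum_{s\le t,\ s\in\mathcal C}a(g_{s-},s).\end{aligned}\tag{3}$$
*Both sums converge absolutely.*

Under (H1)–(H3) the second line vanishes, and we recover [1, Theorem 3.3]. Indeed, $\kappa=a=0$ if $\sigma>0$, while $L=0$ and $\mathcal C=\emptyset$ if $\sigma=0$.

### The main theorem

Now let $X$ be quasi-left-continuous, meaning that it a.s. does not jump at any predictable time. This covers all Lévy processes and all Itô semimartingales. Let $N$ be its jump measure and $\nu$ the compensator of $N$. The canonical representation [14, II.2.34] is
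$$X_t=X_0+X^c_t+B_t+\int_0^t\!\!\int_{|y|\le1}y\,(N-\nu)(ds,dy)+\int_0^t\!\!\int_{|y|>1}y\,N(ds,dy),$$
where $B$ is continuous and of finite variation.

Let $F\in\mathcal I$. On $O=\{s>0:X_{s-}\ne0\}$, put $\delta_s(y)=F(g_{s-},s,X_{s-}+y)-F(Z_{s-})$. Define the *interior drift* by
$$dA_s=1_O\Big[\partial_tF\,ds+\partial_xF\,dB_s+\tfrac12\partial_x^2F\,d[X]^c_s+\int_{|y|\le1}(\delta_s(y)-y\,\partial_xF)\,\nu(ds,dy)\Big].$$
This is a finite, atomless signed measure on each set $\{s\le t:|X_{s-}|\ge1/n\}$. Its total variation $|A|_t\in[0,\infty]$ on $(0,t]$ is therefore defined. Put
$$V_t=|A|_t+\sum_{s\le t,\ s\in\mathcal C}|a(g_{s-},s)|,\qquad J_t=\sum_{s\le t,\ s\in O}\Delta Y_s1_{\{|\Delta X_s|>1\}}.$$
For $\varepsilon>0$ and $k\ge1$, define the crossing times
$$\theta_1=\inf\{t\ge0:X_t=0\},\quad\rho_k=\inf\{t>\theta_k:|X_t|>\varepsilon\},\quad\theta_{k+1}=\inf\{t>\rho_k:X_t=0\}.$$

**Theorem 2.** *Let $X$ be a quasi-left-continuous semimartingale and $F\in\mathcal I$. Then $Y$ is a semimartingale if and only if $V_t<\infty$ a.s. for every $t$. In that case:*

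*(a) The following is a well-defined, locally square-integrable martingale:*
$$M_t=\int_0^t1_O\,\partial_xF\,dX^c+\int_0^t\!\!\int_{|y|\le1}1_O\,\delta_s(y)\,(N-\nu)(ds,dy).$$

*(b) There is a finite variation process $K$, carried by $\{X_-=0\}$, such that*
$$K_t=\lim_{\varepsilon\downarrow0}\sum_{k:\rho_k\le t}\big(Y_{\rho_k}-\varphi(\rho_k)\big)\quad\text{in probability.}\tag{4}$$

*(c) We have*
$$Y_t=Y_0+M_t+A_t+J_t+\int_0^t1_{\{X_{s-}=0\}}\varphi'(s)\,ds+K_t-\sum_{s\le t,\ s\in\mathcal C}a(g_{s-},s).\tag{5}$$

No bound on $\partial_xF$ near $0$ is assumed. The four terms of $A$ need not be integrable separately, and the existence of $M$ is part of the conclusion.

### Lévy processes

Let $X$ be a Lévy process with triplet $(\mu,\sigma^2,\Pi)$, so that $B_t=\mu t$. In Theorem 3 and Corollary 4 we exclude compound Poisson and constant processes, whose paths are piecewise constant. For bounded $F\in\mathcal I$ and $x\ne0$, put
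$$\mathcal AF=\partial_tF+\mu\,\partial_xF+\frac{\sigma^2}2\partial_x^2F+\int\big[F(\gamma,t,x+y)-F(\gamma,t,x)-y1_{\{|y|\le1\}}\partial_xF\big]\Pi(dy).$$

Suppose $0$ is regular for itself. By the Kesten–Bretagnolle theory [15, II.5 and V.1], the $1$-potential measure of $X$ then has a bounded, continuous, positive density $r$. There is a continuous local time $\ell$, carried by $\{X=0\}$ and increasing immediately under $\mathbb P_0$, with
$$\mathbb E_x\int_0^\infty e^{-t}d\ell_t=r(-x)=r(0)\,\mathbb E_xe^{-\theta_1}.$$
Put $h(x)=r(0)-r(-x)$, which is positive for $x\ne0$.

**Theorem 3.** *Let $F\in\mathcal I$ and suppose $V$ is finite. If $0$ is not regular for itself, then $K=0$. Otherwise the following hold.*

*(a) If $F(\gamma,t,x)=f(t-\gamma,x)$ with $f$ bounded, then the limit*
$$\lambda(f)=\lim_{\varepsilon\downarrow0}\frac{\mathbb E_0f(U_{\rho_1},X_{\rho_1})-f(0,0)}{\mathbb E_0h(X_{\rho_1})}$$
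*exists and is finite, and $K=\lambda(f)\,\ell$.*

*(b) Suppose there are continuous functions $b,c$ such that*
$$F(\gamma,t,x)=\varphi(t)+b(t)x+c(t)h(x)+o(|x|+h(x))+O(t-\gamma)\tag{6}$$
*as $(t-\gamma,x)\to(0,0)$, locally uniformly in $t$. Then $K_t=\int_0^tc(s)\,d\ell_s$.*

A start of $Z$ from $(\gamma_0,t_0,x)$ is obtained by translating time and taking $u=t_0-\gamma_0$. Say that $F$ is in the *domain of the extended generator* if, for some Borel $\psi$ and every starting point, $\psi(Z)$ is a.s. locally integrable and $F(Z_t)-\int^t\psi(Z_s)\,ds$ is a local martingale. Say that $X$ *creeps downwards* if $\mathbb P_x(\tau<\infty,X_\tau=0)>0$ for some $x>0$, where $\tau=\inf\{t:X_t\le0\}$.

**Corollary 4.** *A bounded $F\in\mathcal I$, defined for $0\le\gamma\le t$, is in the domain of the extended generator if and only if:*

1. *from every starting point, $\mathcal AF(Z)$ is a.s. locally integrable in time;*
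2. *either $a\equiv0$ or $X$ does not creep downwards;*
3. *$K\equiv0$ from every starting point.*

*The generator is then $\mathcal AF$. Condition 3 is automatic if $0$ is not regular for itself. Otherwise it reads $\lambda(f)=0$ in case (a) of Theorem 3, and $c\equiv0$ in case (b). Under (H2), condition 1 is automatic and condition 3 reads $\sigma\kappa\equiv0$.*

Thus the two halves of (H3) have different causes. One comes from creeping and the other from the Gaussian part. These causes coincide for spectrally negative processes, but not in general.

## 3. Proof of Theorem 1

Put $P=X\vee0$ and $Q=X\wedge0$.

**Lemma 5.** *Let $H$ have the regularity required of $F^+$ in class $\mathcal B$, and suppose $H(\gamma,t,0)=0$. With derivatives evaluated at $(g_{s-},s,P_{s-})$,*
$$\begin{aligned}H(g_t,t,P_t)=H(g_0,0,P_0)&+\int_0^t\partial_tH\,ds+\int_0^t\partial_xH\,dP+\frac12\int_0^t\partial_x^2H\,d[P]^c\\&+\sum_{s\le t}\big[H(g_{s-},s,P_s)-H(g_{s-},s,P_{s-})-\partial_xH\,\Delta P_s\big].\end{aligned}$$

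*Proof.* Let $S$ be a semimartingale vanishing on $\{X\le0\}$. We first show that, for bounded Borel $k$,
$$k(g_t)S_t=k(g_0)S_0+\int_0^tk(g_{s-})\,dS_s.\tag{7}$$
Take $k=1_{[-u,v]}$ with $v\ge-u$, and let $D=\inf\{s\ge0:s>v,\ X_s\le0\}$. For $s>0$ we have $k(g_{s-})=1_{\{s\le D\}}$. Also $k(g_0)S_0=S_0$, and $S_D=0$ on $\{D<\infty\}$. So for $t>0$ the right side of (7) is
$$S_{t\wedge D}=k(g_{t-})S_t=k(g_t)S_t.$$
The monotone class theorem gives (7) in general.

Apply (7) to $S_t=p(t,P_t)$, where $p$ is a polynomial with $p(t,0)=0$, and expand $S$ by Itô's formula. This proves the lemma for finite sums of functions $k(\gamma)p(t,x)$.

For general $H$, extend $H$ to $0\le t<\gamma$ by $2H(\gamma,\gamma,x)-H(\gamma,2\gamma-t,x)$. This preserves the hypotheses. Fix $R$. For $\gamma\le R$, let $H_n(\gamma,\cdot,\cdot)$ be the $n$th tensor Bernstein polynomial of $H(\gamma,\cdot,\cdot)$ on $[0,R]^2$. Its coefficients $H(\gamma,jR/n,lR/n)$ are bounded and Borel in $\gamma$, and vanish for $l=0$. So the lemma holds for $H_n$.

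Up to factors tending to one, the derivatives of $H_n$ in the formula are Bernstein averages of the corresponding difference quotients of $H$. Hence they are uniformly bounded and converge pointwise to those of $H$. The same is true of $H_n$ itself.

Let $n\to\infty$ on $t<R\wedge\inf\{s:|X_s|\ge R\}$. The integrals converge by ordinary and stochastic dominated convergence. The sums converge because their terms are bounded by $C|\Delta P_s|^i$. Finally let $R\to\infty$. ∎

Now take $H(\gamma,t,x)=F^+(\gamma,t,x)-F^+(\gamma,t,0)$. Since $a(t,t)=0$,
$$Y_t=F^-(t,Q_t)+H(g_t,t,P_t)+a(g_t,t).\tag{8}$$
Write $S\simeq S'$ if $S-S'$ equals its initial value plus the absolutely convergent sum of its jumps. Tanaka's formula [16, Theorems IV.68–69] gives
$$P\simeq\int1_{\{X_->0\}}dX+\tfrac12L,\qquad Q\simeq\int1_{\{X_-\le0\}}dX-\tfrac12L,$$
where $L$ is continuous and carried by $\{X_-=X=0\}$. By (1), $g_{s-}=s$ for $dL$-almost every $s$. Itô's formula and Lemma 5 therefore give
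$$F^-(t,Q_t)\simeq\int_0^t\partial_tF^-(s,Q_{s-})\,ds+\int_0^t1_{\{X_-\le0\}}\big(\partial_xF\,dX+\tfrac12\partial_x^2F\,d[X]^c\big)-\frac12\int_0^t\partial_xF^-(s,0)\,dL_s,$$
$$H(g_t,t,P_t)\simeq\int_0^t1_{\{X_->0\}}\big(\partial_tH\,ds+\partial_xF\,dX+\tfrac12\partial_x^2F\,d[X]^c\big)+\frac12\int_0^t\partial_xF^+(s,s,0)\,dL_s.$$

The set $\{s>0:g_{s-}<s\}$ is a disjoint union of intervals $(\gamma\vee0,d]$, possibly with $d=\infty$, on which $g_{s-}=\gamma$. The finite endpoints $d$ are the jump times of $g$. Integrating $\partial_ta$ over each interval and using (1), we get
$$a(g_t,t)=a(g_0,0)+\int_0^t1_{\{X_->0\}}\partial_ta(g_{s-},s)\,ds-\sum_{s\le t,\ \Delta g_s>0}a(g_{s-},s).$$
This sum converges absolutely, because $|a(\gamma,d)|\le C(d-\gamma)$ for $0\le\gamma\le d\le t$.

Add the three expressions. For $x>0$ we have $\partial_tF^-(t,0)+\partial_tH+\partial_ta=\partial_tF^+$. So (8) gives
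$$Y\simeq\int\partial_tF\,ds+\int\partial_xF\,dX+\frac12\int\partial_x^2F\,d[X]^c+\frac12\int\kappa\,dL.$$
The difference between the two sides is therefore $Y_0+\sum_{s\le t}(\Delta Y_s-\partial_xF\,\Delta X_s)$, and this sum converges absolutely. When $\Delta X_s=0$, (2) shows that the summand is $-a(g_{s-},s)1_{\mathcal C}(s)$. This proves (3). ∎

## 4. Proof of Theorem 2

Let $\mathcal Z$ be the set of $s>0$ that are limits of strictly increasing sequences of zeros of $X$. Put $\mathcal D=\{s>0:X_{s-}=0\}\setminus\mathcal Z$. The sets $O$, $\mathcal D$ and $\mathcal Z$ partition $(0,\infty)$.

**Lemma 6.** *(i) The set $\mathcal Z$ is predictable. If $S$ is a semimartingale vanishing on $\{X=0\}$, then $K[S]:=\int1_{\mathcal Z}\,dS$ has finite variation, and*
$$K[S]_t=\lim_{\varepsilon\downarrow0}\sum_{\rho_k\le t}S_{\rho_k}\quad\text{in probability.}$$

*(ii) Up to evanescence, $\mathcal D$ is a countable union of disjoint graphs of predictable times, $X=0$ on $\mathcal D$, and $\{s:g_{s-}<s,\ X_{s-}=0\}=\mathcal C\subset\mathcal D$.*

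*Proof.* (i) The crossing times tend to infinity because $X$ is càdlàg. Let $E_\varepsilon=\bigcup_k(\theta_k,\rho_k]$, a predictable set. There are no zeros in $[0,\theta_1)$ or in $(\rho_k,\theta_{k+1})$, so $\mathcal Z\subset E_\varepsilon$.

If $s\notin\mathcal Z$, choose $v<s$ with no zero in $[v,s)$. Then $s\in(\theta_k,\rho_k]$ would force $\theta_k<v<\rho_k$, which is impossible when $\varepsilon<|X_v|$. Thus $1_{E_\varepsilon}\to1_{\mathcal Z}$ pointwise, and $\mathcal Z$ is predictable.

Since $S_{\theta_k}=0$,
$$\int_0^t1_{E_\varepsilon}\,dS=\sum_{\rho_k\le t}S_{\rho_k}+S_t1_{\{t\in\bigcup_k[\theta_k,\rho_k)\}}.$$
The last term vanishes if $X_t=0$, and also if $\varepsilon<|X_t|$. Stochastic dominated convergence gives the limit formula.

Tanaka's formula for $S$ and for $-S$ expresses $\int1_{\{S_-=0\}}dS$ as a difference of increasing processes. As $S_-=0$ on $\mathcal Z$, the process $K[S]$ has finite variation.

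(ii) A point of $\mathcal D$ is either a jump time of $X$ or the first zero after some rational time. So $\mathcal D$ is predictable and thin, and is exhausted by predictable times [14, I.2.23]. Quasi-left-continuity gives $X=X_-=0$ on $\mathcal D$. Finally, $g_{s-}=s$ on $\mathcal Z$, which gives the last assertion. ∎

Replacing $F$ by $F-\varphi(t)$ changes $dA$ by $-1_O\varphi'\,ds$ and leaves $a$, $M$ and $J$ unchanged. So we may assume that $\varphi=0$. Then $Y=0$ on $\{X=0\}$.

**Step 1: the formula away from zero.** For $s\ge0$, let
$$\eta_n=\eta_n(s)=\inf\{v\ge s:|X_v|<1/n\},\qquad I=I(s,n)=(s,\eta_n].$$
On $I$ we have $|X_-|\ge1/n$. Apply Theorem 1 to $\chi F$, where $\chi$ vanishes near $0$ and equals $1$ on $\{|x|\ge1/(2n)\}$. It shows that the increments of $Y$ on $[s,\eta_n)$ are given by the first line of (3). If $s<\eta_n<\infty$, the identity extends to time $\eta_n$, since both sides jump there by $\Delta Y_{\eta_n}$.

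Insert the canonical representation of $X$ and compensate the small jumps. This is legitimate because, locally on $I$, we have $|\delta_v(y)-y\,\partial_xF|\le C|y|^i$ for $|y|\le1$. We obtain
$$Y_{t\wedge\eta_n}-Y_{t\wedge s}=M^I_t+\int_0^t1_I\,(dA+dJ).\tag{9}$$
Here $M^I$ is the local martingale defined like $M$, with $1_I$ in place of $1_O$.

**Step 2: sufficiency.** Suppose $V$ is finite. Let $V^*$ be the sum of $V$ and the total variation of $J$. Put
$$T=R\wedge\inf\{t:|X_t|+V^*_t\ge R\},$$
so that $T\uparrow\infty$ as $R\to\infty$. By [16, Theorem II.6], it suffices to show that $Y$ agrees on $[0,T)$ with a semimartingale.

Keeping $T$ fixed, multiply $F$ by a smooth, compactly supported function of $x$ that equals $1$ on $[-R-1,R+1]$. This changes neither $Y$ nor $J$ on $[0,T)$, and it does not change $V$ on $[0,T]$. We may therefore assume that $Y$ and $V^*$ are bounded on $[0,T]$. By (9), $M^I$ stopped at $T$ is then a bounded martingale.

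Fix $s<t$ and write $t'=t\wedge T$. On $\{T>s\}$, (9) gives
$$(Y_s\vee0)+V^*_s\le\mathbb E\big[(Y_{t'\wedge\eta_n}\vee0)+V^*_{t'\wedge\eta_n}\,\big|\,\mathcal F_s\big].\tag{10}$$
We claim that the variable inside the expectation has a limit, as $n\to\infty$, that is at most $(Y_{t'}\vee0)+V^*_{t'}$. This is clear if some $\eta_n\ge t'$. Otherwise $\eta_n\uparrow\eta\le t'$ and $|X_{\eta_n}|\le1/n$, and there are two cases.

* If $\eta_n=\eta$ eventually, then $X_\eta=0$ and $Y_\eta=0$. The limit is $V^*_\eta$.
* If $\eta_n<\eta$ for all $n$, then $X_{\eta-}=0$. By (2), the limit is at most $|a(g_{\eta-},\eta)|+V^*_{\eta-}$. If the first term is nonzero, then $\eta\in\mathcal C$ by Lemma 6(ii). So the limit is at most $V^*_\eta$.

This proves the claim. By bounded convergence in (10), $(Y\vee0)+V^*$ stopped at $T$ is a càdlàg submartingale. The same argument applies to $-Y$. The difference of these two submartingales is $Y$ stopped at $T$, which is therefore a semimartingale.

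**Step 3: necessity and the formula.** Suppose $Y$ is a semimartingale. We integrate the indicators of $O$, $\mathcal D$ and $\mathcal Z$ against it.

*The set $O$.* The semimartingale $\int1_O\,dY-J$ has jumps $1_O\,\delta_s(\Delta X_s)1_{\{|\Delta X_s|\le1\}}$, which are locally bounded. It thus has a canonical decomposition $M'+A'$, with $M'$ locally square-integrable and $A'$ predictable of finite variation. Both are carried by $O$.

By (9) and uniqueness of the canonical decomposition, for each $I=I(s,n)$ we have
$$\int1_I\,dM'=M^I,\qquad 1_I\,dA'=1_I\,dA.$$
The countably many sets $I(s,n)$ with $s$ rational cover $O$. Hence $|A|_t<\infty$ and $A=A'$. For the same reason,
$$\int_0^t1_O(\partial_xF)^2d[X]^c+\int_0^t\!\!\int_{|y|\le1}1_O\,\delta_s(y)^2\,\nu(ds,dy)=\langle M'\rangle_t<\infty.$$
So $M$ is well defined and locally square-integrable. The bracket $\langle M-M'\rangle$ is carried by $O$ and charges no $I(s,n)$, so $M=M'$. Thus $\int1_O\,dY=M+A+J$.

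*The set $\mathcal D$.* By (2) and Lemma 6(ii), $\Delta Y_s=-a(g_{s-},s)1_{\mathcal C}(s)$ on $\mathcal D$. The integral over the graph of a predictable time is the jump at that time. Integrate the bounded predictable process $-1_{\mathcal D}(s)\operatorname{sgn}a(g_{s-},s)$ against $Y$, adding one graph at a time. Dominated convergence shows that
$$\sum_{s\le t,\ s\in\mathcal C}|a(g_{s-},s)|<\infty.$$
Hence $V_t<\infty$. The same argument gives $\int_0^t1_{\mathcal D}\,dY=-\sum_{s\le t,\,s\in\mathcal C}a(g_{s-},s)$.

*The set $\mathcal Z$.* Lemma 6(i) gives (b), with $K=K[Y]$.

Adding the three parts proves (5). ∎

## 5. Lévy processes

For a Lévy process that is not compound Poisson or constant, the potential measures have no atoms [15, Proposition I.15]. By the compensation formula, it follows that

> **(L)** almost surely, $X$ spends zero time at $0$, and no jump starts or ends at $0$.

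In particular, $K$ is continuous, $\int1_{\mathcal Z}\,dX=0$, and the $\varphi'$ term in (5) vanishes.

### Proof of Theorem 3

If $0$ is not regular for itself, the successive zeros form a possibly killed random walk with positive steps. Then $\mathcal Z=\emptyset$ and $K=0$.

Assume now that $0$ is regular for itself. The process $e^{-t}r(-X_t)+\int_0^te^{-s}d\ell_s$ is a martingale. Hence
$$h(X_t)=h(X_0)+\ell_t-\int_0^tr(-X_s)\,ds+m_t$$
for a local martingale $m$. So $K[h(X)]=\ell+\int1_{\mathcal Z}\,dm$. The last integral is a continuous local martingale of finite variation, and therefore vanishes. Together with Tanaka's formula, this gives
$$K[h(X)]=\ell,\qquad K[X\vee0]=K[(-X)\vee0]=\tfrac12L.\tag{11}$$

Next, almost surely as $\varepsilon\downarrow0$,
$$\max_{\rho_k\le t}|X_{\rho_k}|\to0,\qquad\sum_{\rho_k\le t}U_{\rho_k}\le\int_0^t1_{\{|X_s|\le\varepsilon\}}\,ds\to0.\tag{12}$$
For the first limit, note that $|X_{\rho_k-}|\le\varepsilon$. Only finitely many jumps in $[0,t]$ exceed any given size, and none of them starts at $0$. For the second, use $g_{\rho_k}\ge\theta_k$ and (L).

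*Part (b).* By Lemma 6(i) and (11), the increasing processes $\sum_{\rho_k\le t}h(X_{\rho_k})$ converge in probability to $\ell_t$ for each $t$. Approximating $c$ uniformly by step functions gives
$$\sum_{\rho_k\le t}c(\rho_k)h(X_{\rho_k})\to\int_0^tc\,d\ell.$$
The same argument for $X\vee0$ and $(-X)\vee0$ gives $\sum_{\rho_k\le t}b(\rho_k)X_{\rho_k}\to0$.

The sums $\sum_{\rho_k\le t}(|X_{\rho_k}|+h(X_{\rho_k}))$ are bounded in probability. So, by (12), the error terms in (6) contribute nothing to (4). This proves (b).

*Part (a).* We may assume $f(0,0)=0$. Fix $t$ with $\mathbb P(X_t=0)=0$, which holds for almost every $t$. Put
$$\xi_k=Y_{\rho_k}1_{\{\theta_k\le t\}},\qquad n_\varepsilon=\#\{k:\theta_k\le t\},\qquad f_\varepsilon=\mathbb E_0f(U_{\rho_1},X_{\rho_1}),\qquad h_\varepsilon=\mathbb E_0h(X_{\rho_1})>0.$$
When $\varepsilon<|X_t|$, the conditions $\theta_k\le t$ and $\rho_k\le t$ coincide. So Lemma 6(i) gives $\sum\xi_k\to K_t$ and $\sum|\xi_k|\to K[|Y|]_t$ in probability. By (12), $\max|\xi_k|\to0$.

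By the strong Markov property, $\sum_{k\le j}(\xi_k-f_\varepsilon1_{\{\theta_k\le t\}})$ is a martingale in $j$ for the filtration $(\mathcal F_{\theta_{j+1}})$. Stop it when $\sum_{k\le j}|\xi_k|$ first exceeds $R$. Its second moment is then at most
$$(R+\|f\|_\infty)\,\mathbb E\max_k|\xi_k|,$$
which tends to $0$. Letting $R\to\infty$ shows that $n_\varepsilon f_\varepsilon\to K_t$ in probability.

The same argument for $h(X)$ gives $n_\varepsilon h_\varepsilon\to\ell_t$. Since $r>0$, we have $\mathbb P(\ell_t>0)>0$ for large $t$. So the deterministic ratio $f_\varepsilon/h_\varepsilon$ has a finite limit $\lambda(f)$. Then $K_t=\lambda(f)\ell_t$ for almost every $t$, and for all $t$ by continuity. ∎

### Proof of Corollary 4

For bounded $F$, the process $J$ has a compensator with bounded density, and adding this compensator to $dA$ gives $\mathcal AF(Z_{s-})\,ds$. Thus condition 1 is equivalent to finiteness of $|A|$. Whenever $V$ is finite, (5) shows that
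$$Y_t-\int_0^t\mathcal AF(Z_s)\,ds-K_t+\sum_{s\le t,\ s\in\mathcal C}a(g_{s-},s)\quad\text{is a local martingale.}\tag{13}$$
If $X$ does not creep downwards, the Markov property at rational times gives $\mathcal C=\emptyset$. So conditions 1–3 are sufficient.

Conversely, let $F$ be in the domain. Then $Y$ is a semimartingale, so Theorem 2 gives condition 1 and (13). The process
$$\int_0^t(\mathcal AF-\psi)(Z_s)\,ds+K_t-\sum_{s\le t,\ s\in\mathcal C}a(g_{s-},s)$$
is a predictable local martingale of finite variation, so it vanishes. Its three terms are respectively absolutely continuous, continuous and singular, and purely discontinuous. Each therefore vanishes. This gives condition 3, and $a(g_{s-},s)=0$ on $\mathcal C$.

Suppose $X$ creeps downwards and $a(\gamma,t)\ne0$. Then $a(\gamma,\cdot)\ne0$ on some interval $[t,t+\eta]$. By the Markov property at multiples of $\eta/2$, some $x>0$ satisfies $\mathbb P_x(\tau<\eta,X_\tau=0)>0$. Starting from $(\gamma,t,x)$ and using (L) gives a contradiction. This proves condition 2.

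The forms of condition 3 in cases (a) and (b) follow by starting from $(t,t,0)$, where $\ell$ increases immediately.

Under (H2), Theorem 1 makes $Y$ a semimartingale, so condition 1 holds. Integrating $1_{\mathcal Z}$ against (3) gives $K=\frac12\int\kappa\,dL$. It remains to identify $L$. The occupation formula gives
$$\int_{\mathbb R}\mathbb E_x\Big[\int_0^\infty e^{-t}\,dL_t\Big]dx=\sigma^2.$$
If $0$ is not regular for itself, then $L=0$, and hence $\sigma=0$. Otherwise, apply Theorem 3(a) to a bounded function of $x$ that is smooth off $0$ and equals $x\vee0$ near $0$. It shows that $L$ is a fixed multiple of $\ell$. Since $\int r=1$, we get $L=\sigma^2\ell$. In both cases condition 3 reads $\sigma\kappa\equiv0$. ∎

### Examples

**1. The creeping term occurs without a Gaussian part.** Let $X$ be spectrally positive and stable with index in $(1,2)$. Take $F^+=1-e^{-(t-\gamma)}$ and $F^-=0$. Then (H2) holds and (H3) is vacuous. But every completed positive excursion ends by creeping, so the last sum in (3) is nonzero. The formula of [1] therefore does not carry over unchanged to processes with positive jumps.

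**2. The sum in $V$ cannot be dropped.** Let $X$ be Brownian motion started at $0$, and let $0<p<1/2$. Put $F^-=0$ and
$$F^+(\gamma,t,x)=\mathbb E_x(t-\gamma+\tau)^p=\mathbb E_1(t-\gamma+x^2\tau)^p.$$
Under $\mathbb P_1$, $\tau$ has finite moments of all real orders below $1/2$, so $F\in\mathcal I$. The function $F^+$ solves the backward heat equation for $x>0$, so $A=0$.

However, $a(\gamma,t)=(t-\gamma)^p$, and excursion lengths have intensity proportional to $v^{-3/2}dv$. So $V_t=\infty$ for $t>0$, and $Y$ is not a semimartingale.

**3. The boundary term can be nonzero when $L=0$.** Let $X$ be spectrally negative of infinite variation, with scale functions $W^{(q)}$ and inverse Laplace exponent $\Phi$. The potential density formula (see [1, §3.1]) gives
$$h(x)=W^{(1)}(x)-\Phi'(1)(e^{\Phi(1)x}-1).$$
Since $W^{(q)}\sim W^{(1)}$ at $0+$, one may replace $h$ by $W^{(q)}$ in (6).

In the stable case with index in $(1,2)$, take $F=e^{-q(t-\gamma)}W^{(q)}(x)$. Then $\mathcal AF=0$, $a=0$ and $c=1$. So $e^{-qU_t}W^{(q)}(X_t)-\ell_t$ is a local martingale. Here $\partial_xF$ is infinite at $0+$, and $L=0$.

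## 6. The resolvent and optimal stopping

The other two theorems of [1] also extend, by a separate argument. In this section $X$ is any Lévy process, $q>0$, and $\mathbf e$ is an independent exponential time of rate $q$. Write $\overline X$ and $\underline X$ for the running supremum and infimum, and put $T_y=\inf\{s\ge0:\overline X_s\ge y\}$. For a Borel function $G(v,x)$, define
$$\Gamma(z)=\mathbb E_0\,G\big(T_{z+\overline X_{\mathbf e}},\,z+\overline X_{\mathbf e}\big),\qquad z\le0.$$

**Theorem 7.** *(a) If $G(U_{\mathbf e},X_{\mathbf e})$ is integrable, or $G\ge0$, then*
$$q\,\mathbb E_{u,x}\int_0^\infty e^{-qs}G(U_s,X_s)\,ds=\mathbb E_x[G(u+\mathbf e,X_{\mathbf e});\underline X_{\mathbf e}>0]+\mathbb E_x[\Gamma(\underline X_{\mathbf e});\underline X_{\mathbf e}\le0].$$

*(b) Let $G$ be continuous, with $G(U_{\mathbf e},X_{\mathbf e})$ integrable from every starting point. Suppose that $G\ge0$ for $x\ge0$ and that $\lim_{x\to-\infty}G(0,x)<0$. Assume one of the following:*

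* *(α) $G$ is nondecreasing in each variable;*
* *(β) $X$ is spectrally negative and, for some $x_G<0$, $G\ge0$ for $x\ge x_G$ and $G(0,x)<0$ for $x<x_G$.*

*Then $z^*=\sup\{z\le0:\Gamma(z)<0\}$ is finite, and $\tau^*=\inf\{t\ge0:X_t\le z^*\}$ maximises $\mathbb E_{u,x}\int_0^\tau e^{-qs}G(U_s,X_s)\,ds$ over all stopping times $\tau$.*

For $q>0$, part (a) removes the one-sidedness and the continuity and monotone domination assumptions of [1, Theorem 3.6]. Case (β) gives the stopping rule of [1, Theorem 4.1] without its Gaussian component or its $C^{1,2}$ hypothesis. Case (α) solves the bankruptcy problem of [1, Proposition 4.3] with two-sided jumps. The proof of (b) follows the method of representing payoffs through running extrema [17, 18].

*Proof.* (a) By (L), or directly for piecewise constant paths, on $\{\underline X_{\mathbf e}\le0\}$ we have a.s.
$$g_{\mathbf e}=\max\{s\le\mathbf e:X_s\wedge X_{s-}\le0\},$$
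where $X_{0-}=X_0$. Put $\hat X_s=X_{\mathbf e}-X_{(\mathbf e-s)-}$ for $s\le\mathbf e$. By duality, $\hat X$ has the law of $X$ under $\mathbb P_0$, run until $\mathbf e$.

Let $\hat S$ be the supremum of $\hat X$ and $\hat T_y$ its passage times. Then
$$X_{\mathbf e}=\underline X_{\mathbf e}+\hat S,\qquad\underline X_{\mathbf e}=x+\hat X_{\mathbf e}-\hat S,\qquad U_{\mathbf e}=\hat T_{X_{\mathbf e}}\ \text{ on }\{\underline X_{\mathbf e}\le0\}.$$
The Wiener–Hopf splitting theorem ([19]; [15, Lemma VI.6]) implies that the running supremum path of $\hat X$, stopped at $\mathbf e$, is independent of $\hat X_{\mathbf e}-\hat S$. Hence
$$\mathbb E_{u,x}[G(U_{\mathbf e},X_{\mathbf e})\mid\underline X_{\mathbf e}]=\Gamma(\underline X_{\mathbf e})\quad\text{on }\{\underline X_{\mathbf e}\le0\}.$$
On the complementary event, $U_{\mathbf e}=u+\mathbf e$. This proves (a).

(b) We first prove optimality, without using continuity of $G$, under the condition
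$$\Gamma\ge0\text{ on }(z^*,0],\qquad\Gamma\text{ is nonpositive and nondecreasing on }(-\infty,z^*].\tag{14}$$
Delaying a stopping time until $X\le0$ cannot reduce the payoff. So assume $X_\tau\le0$ on $\{\tau<\infty\}$. The strong Markov property and (a) give
$$q\,\mathbb E\int_\tau^\infty e^{-qs}G(U_s,X_s)\,ds=\mathbb E\Big[\Gamma\Big(\inf_{[\tau,\mathbf e]}X\Big);\tau<\mathbf e\Big]\ge\mathbb E[\Gamma(\underline X_{\mathbf e});\underline X_{\mathbf e}\le z^*].$$
The inequality holds pathwise, by (14).

For $\tau=\tau^*$ it is an equality. Indeed, $\{\tau^*<\mathbf e\}=\{\underline X_{\mathbf e}\le z^*\}$ a.s., by (L) at level $z^*$ or directly for piecewise constant paths, and the two infima agree on this event. So $\tau^*$ minimises the reward forgone, and is optimal.

It remains to treat the two cases. In both, $\Gamma>-\infty$ everywhere, and $\Gamma$ is finite somewhere by (a) with $x=0$.

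In case (α), $y\mapsto T_y$ is nondecreasing and left-continuous. By monotone convergence, $\Gamma$ is nondecreasing and left-continuous, with $\Gamma(-\infty)=G(0,-\infty)<0$. This gives (14).

In case (β), write $\Phi=\Phi(q)$. The passage time process, killed when it exceeds $\mathbf e$, is a subordinator with marginals $e^{\Phi y-qv}\mathbb P_0(T_y\in dv)$ killed at an independent exponential level of rate $\Phi$. That level is $\overline X_{\mathbf e}$. Hence $\Gamma(z)=\Phi e^{\Phi z}w(z)$, where
$$w(z)=\int_z^0G(0,y)e^{-\Phi y}\,dy+\int_0^\infty\mathbb E_0[e^{-qT_y}G(T_y,y);T_y<\infty]\,dy.$$
The function $w$ is finite and continuous. It is nonnegative on $[x_G,0]$, and increases strictly from $-\infty$ on $(-\infty,x_G]$. So $z^*\le x_G$ and $w(z^*)=0$.

The reward $\tilde G=G1_{\{x>z^*\}}$ dominates $G$ on the state space. Its transform is $\tilde\Gamma(z)=\Phi e^{\Phi z}w(z\vee z^*)$, which satisfies (14). Thus $\tau^*$ is optimal for $\tilde G$. Since $G$ and $\tilde G$ give $\tau^*$ the same payoff, it is also optimal for $G$. ∎
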